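\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\Hh}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\Log}{\operatorname{Log}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Riesz bases and the Nyquist rate]
{Riesz Bases and the Nyquist Rate of\\ Dynamical Frames with Positive Spectrum}
\author{Claude}
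\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\{T^nf\}_{n\ge0}$ be a frame, where $T$ is a bounded operator with
spectrum in $(0,\infty)$. The operator need not be normal and need not have
eigenvectors. We give explicit times $x_k$ at which the normalized vectors
$T^{x_k}f$ form a Riesz basis, and we show that the normalized integer orbit
contains a Riesz basis. The underlying result is a sampling theorem for
exponential sums: every $n$-dimensional M\"untz space with real exponents is
stably sampled at the $n$ zeros of a M\"untz--Legendre function, with
constants independent of $n$ and of the exponents.

The times $x_k$ are counted, up to an error of one, by a concave function
$\tau$ computed from the spectral data. If the spectrum has no long gaps on
the logarithmic scale, then density one in the variable $\tau$ is the exact
threshold for arbitrary sampling times that are separated in this variable.
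The sufficient conditions extend to finitely many generators. Positivity of
the spectrum cannot be relaxed to a sector: in every sector of positive
aperture there is a dynamical frame with no Riesz basis of time samples.
\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded operator $T$ on an infinite-dimensional complex Hilbert space
$\Hh$ and vectors $f_1,\ldots,f_m\in\Hh$. The multiorbit
\begin{equation}\label{eq:orbit}
 \{T^nf_j:n\in\Nzero,\ 1\le j\le m\}
\end{equation}
is a \emph{dynamical frame} if $\sum_{n,j}|\ip h{T^nf_j}|^2\asymp\|h\|^2$ for
$h\in\Hh$. This expresses stable recovery of an initial state from $m$ fixed
sensors \cite{ACMT17,ACKM26}. Unless stated otherwise, we assume that
\eqref{eq:orbit} is a frame and that
\begin{equation}\label{eq:positive}
 \sigma(T)\subset(0,\infty),
\end{equation}
and we put $T^t=e^{t\Log T}$.

Such frames are highly redundant. The sectorial theory of Krishtal, Mashreghi,
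and Miller \cite{KMM26} shows that, under \eqref{eq:positive}, any separated
set of times with positive lower uniform density still gives a frame. It does
not say where this redundancy ends. How many samples does a given frame need,
and can all redundancy be removed? Since the orbit tends to zero, these
questions concern normalized samples.

Our main result removes the redundancy of a single orbit completely. Let $m=1$
and $\G=\int_0^\infty\ip{\cdot}{T^tf}T^tf\,dt$, and let $x_1<x_2<\cdots$ be the
positive solutions of
\begin{equation}\label{eq:times}
 \int_0^x\ip{T^tf}{\G^{-1}f}\,dt=1 .
\end{equation}
Theorem~\ref{thm:main} states that
\[
 \{T^{x_k}f/\|T^{x_k}f\|:k\ge1\}\quad\text{is a Riesz basis for }\Hh .
\]
With explicit weights, the sampled frame operator is comparable to $\G$ with
absolute constants. The theorem comes from a finite-dimensional inequality,
Theorem~\ref{thm:finite}. For arbitrary $\mu_1,\ldots,\mu_n>0$, it compares the
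$L^2(0,\infty)$ norm of $\sum_jc_je^{-\mu_jt}$ with a weighted sum of exactly
$n$ squared values, again with absolute constants. For equal or equally spaced
exponents, a statement of this kind follows from Gaussian quadrature. For
general exponents the products span a space of dimension $n(n+1)/2$, and
exact quadrature is not available.

The second group of results concerns arbitrary times. The model of the frame
involves the eigenvalues $e^{-\mu_j}$ of $T$ and one further number $b\ge0$.
We define the \emph{spectral clock}
\begin{equation}\label{eq:clock}
 \tau(t)=\frac1\pi\int_0^\infty\min\{t,\Delta(y)\}\,dy,\qquad
 \Delta(y)=\frac b{y^2}+\sum_j\frac{2\mu_j}{\mu_j^2+y^2}.
\end{equation}
Then $k-1\le\tau(x_k)\le k$. Any increasing times with $\lambda_k\le x_k+O(1)$
give a complete family (Theorem~\ref{thm:complete}). Any set of times with
bounded gaps, such as $\Nzero$, contains the times of a Riesz basis
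(Corollary~\ref{cor:subset}). Now write
\[
 D_+^-(X)=\liminf_{R\to\infty}\ \inf_{x\ge0}\frac{\#(X\cap[x,x+R])}R ,
\]
and suppose that $\tau(\Lambda)$ is uniformly separated. Under a condition that
holds whenever $b>0$ or $\inf_j\mu_{j+1}/\mu_j>0$, Theorem~\ref{thm:density}
gives
\[
 D_+^-(\tau(\Lambda))>1\ \Longrightarrow\
 \Bigl\{\frac{T^\lambda f}{\|T^\lambda f\|}\Bigr\}_{\lambda\in\Lambda}
 \text{ is a frame}\ \Longrightarrow\ D_+^-(\tau(\Lambda))\ge1 .
\]
Thus $\tau'$ is the Nyquist rate of the individual frame. All sufficient
conditions for weighted frames hold for $m$ generators as well.

The redundancy of Carleson frames was discovered in \cite{CHPS24}, and its
block diagonal version is treated in \cite{KM26}. The work closest to ours is
that of Wu \cite{Wu26} and of Krishtal and Wu \cite{KW26} on positive
\emph{selfadjoint} operators. The latter paper constructs weighted Riesz bases
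of real and of integer time samples by total positivity. It relies on uniform
separation of the numbers $\log\mu_j$, which selfadjointness forces. Here the
$\mu_j$ form an arbitrary summable sequence and may be absent altogether. The
case with no eigenvalues was reduced to Bessel waves by Krishtal and Mashreghi
\cite{KMa26}, who characterized its unweighted subframes.

Our tools also have antecedents. M\"untz--Legendre functions, their contour
representation, and their zeros are studied in \cite{BEZ94}; their asymptotics
for regularly growing exponents are found in \cite{Stef10}. We need estimates
that are uniform over all exponents. Our kernel identity is obtained by a
differentiation device familiar from the Airy kernel \cite{TW94}. The density
theorem uses Beurling's weak limits \cite{Beurling89} and a trace comparison in
the manner of \cite{Landau67,RS95}. Zero counting was used to obtain sharp
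sampling densities for totally positive generators in \cite{GRS18}.

Section~\ref{sec:model} introduces the model and the clock, and
Section~\ref{sec:estimates} proves the uniform estimates. The Riesz bases are
constructed in Section~\ref{sec:riesz}. Section~\ref{sec:density} treats
completeness and density, and Section~\ref{sec:sharp} shows that the spectral
hypotheses cannot be omitted.

\section{The continuous-time model and the spectral clock}\label{sec:model}

\subsection{The model}
We write $\widehat F$ for the Laplace transform and $H^2$ for the Hardy space
of the right half-plane. We consider inner functions
\begin{equation}\label{eq:theta}
 \theta(s)=e^{-b/s}\prod_j\frac{s-\mu_j}{s+\mu_j},\qquad
 b\ge0,\quad\mu_1\ge\mu_2\ge\cdots>0,\quad\sum_j\mu_j<\infty,
\end{equation}
and put $V=V_\theta=\{F\in L^2(0,\infty):\widehat F\perp\theta H^2\}$. The first
proposition places the observations of the frame in such a space.

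\begin{proposition}\label{prop:model}
Let $F_{h,j}(t)=\ip h{T^tf_j}$. The formula
$\ip{\G h}h=\sum_j\|F_{h,j}\|_{L^2(0,\infty)}^2$ defines a bounded invertible
operator $\G$. There is a function \eqref{eq:theta}, with $e^{-\mu_j}$ the
eigenvalues of $T$, such that every $F_{h,j}$ lies in $V_\theta$. If $m=1$, then
$h\mapsto F_{h,1}$ is an isomorphism of $\Hh$ onto $V_\theta$.
\end{proposition}

\begin{proof}
Apply the frame inequalities to $(T^u)^*h$ and integrate over $0\le u\le1$. This
proves the first assertion. The functions $(F_{h,j})_{j\le m}$ therefore form a
closed subspace of $L^2(0,\infty;\C^m)$ invariant under left translations. By the
Beurling--Lax theorem, its Laplace transform is the model space of a matrix
inner function $\Theta$. Differentiation on this subspace is similar to
$(\Log T)^*$, so its spectrum is compact and real. By the description of the
spectrum of a model operator \cite[Theorem~VI.4.1]{NF10}, the matrix $\Theta$ is
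square, is invertible in the half-plane except at the points $\mu$ for which
$e^{-\mu}$ is an eigenvalue, and continues analytically across
$(i\R\cup\{\infty\})\setminus\{0\}$. Hence $\theta=\det\Theta$ has the form
\eqref{eq:theta} up to a constant. Finally,
$\theta H^2(\C^m)\subset\Theta H^2(\C^m)$, with equality for $m=1$.
\end{proof}

The \emph{step response} is the function $P$ with $\widehat P(s)=\theta(s)/s$, that is,
\begin{equation}\label{eq:P}
 P(t)=\frac1{2\pi i}\oint e^{ts}\theta(s)\,\frac{ds}s
\end{equation}
over a large circle. It is real on $\R$, and $P(0)=1$.

\subsection{The clock}
The function $\Delta$ in \eqref{eq:clock} decreases to zero. For $0<t<\Delta(0+)$
define the \emph{local frequency} $\omega=\omega(t)$ by $\Delta(\omega)=t$, and put
\[
 \zeta(t)=-\log\omega,\qquad
 N(t)=-\omega^2\Delta'(\omega)
 =\frac{2b}\omega+\sum_j\frac{4\mu_j\omega^3}{(\mu_j^2+\omega^2)^2}.
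\]
Direct computation gives
\begin{equation}\label{eq:calculus}
 \pi\,d\tau=\omega\,dt=N\,d\zeta,\qquad
 \Bigl|\frac{d\log N}{d\zeta}\Bigr|\le3 .
\end{equation}
Consequently,
\begin{equation}\label{eq:tauzeta}
 3\pi|\tau(t')-\tau(t)|\le N(t)\bigl(e^{3|\zeta(t')-\zeta(t)|}-1\bigr).
\end{equation}
Also, if $N(t)\ge\nu>0$, then $\omega$ and $N$ change by at most a factor of two
within distance $c_\nu/\omega(t)$ of $t$. If $\dim V=n$, then $\tau\to n$ and $N\to0$ as
$t\uparrow\Delta(0)$. If $\dim V=\infty$, then $\Delta(0+)=\infty$ and $\tau$ is unbounded.
Rescaling time preserves the values of $\tau$ and $N$, so we may normalize
$\omega(t)=1$ at any one point.

\begin{example}\label{ex:clocks}
If $\theta=e^{-b/s}$, then $P(t)=J_0(2\sqrt{bt})$ and $\pi\tau(t)=2\sqrt{bt}$; this is
the scale found in \cite{KMa26}. If $b=0$, then
$\pi\tau(t)=\min_{y>0}\{ty+2\sum_j\arctan(\mu_j/y)\}$. For
$\sup_j\mu_{j+1}/\mu_j<1$ this gives $\tau(t)=\#\{j:\mu_j\ge1/t\}+O(1)$, the count
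in \cite{KW26}. For $\mu_j=j^{-p}$, $p>1$, it gives $\tau(t)\asymp t^{1/(p+1)}$, which
is much smaller than the spectral count $t^{1/p}$.
\end{example}

\section{Uniform estimates for exponential sums}\label{sec:estimates}

In this section $b=0$ and there are $n$ exponents. Thus $V$ is spanned by the
functions $t^ie^{-\mu t}$, with $i$ less than the multiplicity of $\mu$. Implied
constants never depend on $n$ or on the exponents.

We use two classical facts about any such $d$-dimensional space with real
exponents \cite{KS66}. A nonzero element has at most $d-1$ real zeros, counted
with multiplicity. A nonzero continuous real function orthogonal to the space
on $(0,\infty)$ changes sign there at least $d$ times.

\subsection{A saddle-point contour}
Fix $0<t<\Delta(0)$ and $\omega=\omega(t)$, and write
\[
 E(s)=e^{ts}\theta(s)=\prod_jE_j(s),\qquad
 E_j(s)=\exp\Bigl(\frac{2\mu_js}{\mu_j^2+\omega^2}\Bigr)\frac{s-\mu_j}{s+\mu_j}.
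\]
Let $h(s)=ts+\log\theta(s)$ in the upper half-plane, with $\log\theta(\infty)=0$. Then
$h(i\omega)=i\pi\tau(t)$ and
\begin{equation}\label{eq:hprime}
 h'(s)=t-\sum_j\frac{2\mu_j}{\mu_j^2-s^2}
 =-(s^2+\omega^2)\sum_j\frac{2\mu_j}{(\mu_j^2+\omega^2)(\mu_j^2-s^2)}.
\end{equation}
Let $\cC_\omega$ be the upward oriented contour formed by the half-line
\[
 s(\xi)=\omega\bigl(i+\xi(2i-1)\bigr),\qquad\xi\ge-1/2,
\]
and its complex conjugate. Let $\eta_j<2$ be the $j$th term in the sum defining
$N=N(t)$. The first lemma shows that the single parameter $N$ controls $E$ on
this contour.

\begin{lemma}\label{lem:contour}
One has $|E|\le1$ on $\{|s|\le\omega,\ \Re s\ge0\}$. Moreover,
\[
 |E_j(s(\xi))|\le\exp\Bigl(\frac{-\eta_j\xi^2}{2+2|\xi|}\Bigr),\qquad
 |E(s(\xi))|\le\exp\Bigl(\frac{-N\xi^2}{2+2|\xi|}\Bigr).
\]
\end{lemma}

\begin{proof}
Take $\omega=1$, $\mu=\mu_j$, and $s=x+iy$. Then
\[
 \log|E_j(s)|=\frac{2\mu x}{\mu^2+1}-\operatorname{artanh}\frac{2\mu x}{\mu^2+|s|^2}.
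\]
In the half-disc, $\operatorname{artanh}z\ge z$ bounds this by $-\eta_jx(1-|s|^2)/2$.
For $-1/2\le\xi\le0$ we have $x=|\xi|$ and $1-|s|^2\ge3|\xi|/2$, which suffices. For
$\xi\ge0$ we use $\operatorname{artanh}z\le z/\sqrt{1-z^2}$ to obtain
\[
 \log|E_j(s)|\le\frac{2\mu\xi}{|\mu^2-s^2|}-\frac{2\mu\xi}{\mu^2+1}
 \le\frac{2\mu\xi}{\mu^2+1+4\xi}-\frac{2\mu\xi}{\mu^2+1}
 \le-\frac{2\eta_j\xi^2}{1+4\xi}.\qedhere
\]
\end{proof}

Let $[\psi](t)$ be the sum of the residues of $e^{ts}\theta(s)\psi(s)$. Thus
$P=[1/s]$ and $[\psi]'=[s\psi]$. Put
\[
 a(t)=\omega\sqrt{2/(\pi N)},\qquad\beta(t)=\pi\tau(t)+\pi/4 .
\]

\begin{lemma}\label{lem:saddle}
Let $\psi(s)=s^r$ or $\psi(s)=s^r/(\mu_j^2-s^2)$, where $r\in\{-1,0,1,2\}$. If
$N\ge\nu>0$, then
\[
 [\psi](t)=a\bigl\{\Re\bigl(e^{i\beta}\psi(i\omega)\bigr)
 +O_\nu\bigl(N^{-1/2}|\psi(i\omega)|\bigr)\bigr\}.
\]
\end{lemma}

\begin{proof}
Take $\omega=1$. The poles of $\theta\psi$ lie in $(-\infty,0]$, so
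$[\psi](t)=\pi^{-1}\Im\int E\psi\,ds$ over the upper half of $\cC_1$. On that half,
\[
 |E\psi|\lesssim|\psi(i)|(1+|\xi|)^2\exp\bigl(-N\xi^2/(2+2|\xi|)\bigr).
\]
Indeed, $|\mu_j^2-s^2|\gtrsim\mu_j^2+1$ for $\xi\ge-1/4$. For $\xi<-1/4$ we use
$|E_j(s)/(\mu_j^2-s^2)|\lesssim|s+\mu_j|^{-2}$ and apply Lemma~\ref{lem:contour} to
the other factors. This proves the lemma for bounded $N$.

We have $h'(i)=0$, $h''(i)=-iN$, and $|h'''|\lesssim N$ for $|s-i|\le1/2$. Hence,
for small $|\xi|$, the function $E\psi$ differs from
$\psi(i)e^{i\pi\tau}e^{-iN(s-i)^2/2}$ by
$O\bigl(|\psi(i)|(|\xi|+N|\xi|^3)e^{-N\xi^2}\bigr)$. Integration gives
\[
 \int E\psi\,ds=\psi(i)e^{i\pi\tau}\bigl(e^{3\pi i/4}\sqrt{2\pi/N}+O(1/N)\bigr).
 \qedhere
\]
\end{proof}

When $N$ is bounded, compactness takes the place of asymptotics.

\begin{lemma}\label{lem:compact}
Consider a sequence of pairs $(\theta,t)$ with $\omega(t)=1$ and with $N(t)$ in a
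compact subset of $(0,\infty)$. Along a subsequence, $E\to E_*$ locally uniformly
off $\R$, and $|E_*|=1$ on $i\R\setminus\{0\}$. Let $\psi(s)=1/s$, or let $\psi$ be a finite
sum $\sum c_ie^{u_is}$ with $u_i\ge0$. Then $\int_{\cC_1}e^{us}E\psi\,ds$ converges locally
uniformly in a complex neighborhood of $u\in[0,\infty)$. If the limit vanishes
identically, then $E_*\psi$ extends holomorphically to a neighborhood of $0$.
\end{lemma}

\begin{proof}
By \eqref{eq:hprime}, the functions $h'$ are locally uniformly bounded. The
convergence follows from Montel's theorem and Lemma~\ref{lem:contour}. Suppose
that the limit vanishes. Taking the Laplace transform in $u$ shows that the
Cauchy integral of $E_*\psi$ over $\cC_1$ vanishes for $\Re z>1/2$, and hence
everywhere to the right of $\cC_1$. By the jump formula, the same Cauchy
integral continues $E_*\psi$ to the region on the left of $\cC_1$, which
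contains $0$.
\end{proof}

\subsection{Bernstein inequalities and the reproducing kernel}
The next lemma says that, near $t$, elements of $V$ behave like functions of
bandwidth $\omega(t)$.

\begin{lemma}\label{lem:bernstein}
Let $F\in V$ and $\nu>0$.

\textup{(i)} If $N(t)>\nu$, then $|F(z)|\le C_\nu\omega(t)^{1/2}\|F\|$ for complex $z$ with
$|z-t|\le c_\nu/\omega(t)$.

\textup{(ii)} For $1<q\le2$ and $r\ge1$,
\[
 \int_{\{N>\nu\}}|F^{(r)}|^2\omega^{-2r}\,dt\le C_qM(r,\nu)\,q^{2r}\|F\|^2,
\]
where $M(r,\nu)\to1$ as $\nu\to\infty$ for each fixed $r$.
\end{lemma}

\begin{proof}
The function $g=\widehat F/\theta$ belongs to the Hardy space of the left half-plane
and has norm $\|F\|$. For $\Omega>0$, let $\cC_\Omega^-$ be the part of $\cC_\Omega$ with
$\xi\ge0$, and let $E_\Omega$ be the function $E$ for the time $\Delta(\Omega)$. Laplace
inversion gives
\[
 F^{(r)}(t)=\frac1{2\pi}\int_{-\Omega}^\Omega(iy)^re^{ity}\widehat F(iy)\,dy
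 +\frac1{2\pi i}\int_{\cC_\Omega^-}s^re^{(t-\Delta(\Omega))s}E_\Omega(s)g(s)\,ds .
\]
Part (i) follows with $\Omega=\omega(t)$ from Lemma~\ref{lem:contour} and the bound
$|g(s)|\le\|F\|\,|\Re s|^{-1/2}$.

For (ii), split $\{N>\nu\}$ into the pieces where $\Omega/q<\omega\le\Omega$, with
$\Omega\in q^{\mathbb Z}$. On a nonempty piece, $t\ge\Delta(\Omega)$ and
$N(\Delta(\Omega))\ge\nu/8$. Put
$M=\sup_{\xi\ge0}(1+3\xi)^{2r+2}e^{-\nu\xi^2/(8+8\xi)}$. Plancherel's theorem and the
boundedness of the Laplace transform on $L^2(0,\infty)$ bound the integral over
this piece by
\[
 Cq^{2r}\Bigl(\int_{-\Omega}^\Omega\frac{y^2}{\Omega^2}|\widehat F(iy)|^2\,dy
 +M\int_{\cC_\Omega^-}|g|^2\frac{|ds|}{(1+3\xi)^2}\Bigr).
\]
The first integrals sum to at most $C_q\|F\|^2$. The measures in the second
integrals sum to a Carleson measure. Indeed, each has mass $O(\Omega)$, and a
Carleson square of side $\ell$ meets only $O_q(1)$ of the rays with $\Omega>\ell$.
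Carleson's embedding theorem finishes the proof.
\end{proof}

Let $K(x,y)=K_y(x)$ be the reproducing kernel of $V$, and put
\[
 v(t)=\omega(t)^{-1/2}K_t,\qquad\varepsilon(t)=|\sin\beta(t)|+N(t)^{-1/2}.
\]
Since $\widehat{P'}=\theta-1$, we have $K_0=-P'$. Integration by parts gives
$\ip{F'}H+\ip F{H'}=-F(0)\overline{H(0)}$ on $V$. Equivalently,
$(\partial_x+\partial_y)K=-P'(x)P'(y)$, and therefore
\begin{equation}\label{eq:hankel}
 K(x,y)=\int_0^\infty P'(x+u)P'(y+u)\,du .
\end{equation}

\begin{lemma}\label{lem:kernel}
If $N(x),N(y)>\nu$, then $\|v(x)\|^2=1/\pi+O_\nu(N(x)^{-1/2})$ and
\[
 |\ip{v(x)}{v(y)}|\le
 \frac{C_\nu(\varepsilon(x)+\varepsilon(y))}
 {\sqrt{N(x)N(y)}\,\sinh(|\zeta(x)-\zeta(y)|/2)} .
\]
\end{lemma}

\begin{proof}
Let $U_j=[1/(\mu_j^2-s^2)]$. These functions decay exponentially and satisfy
$U_j''=\mu_j^2U_j-P'$. Also $\sum_j2\mu_jU_j(t)=tP'(t)$, since both sides have
Laplace transform $-\theta'$. It follows that
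\begin{equation}\label{eq:CD}
 (x-y)K(x,y)=\sum_j2\mu_j\bigl(U_j(x)U_j'(y)-U_j'(x)U_j(y)\bigr),
\end{equation}
because $\partial_x+\partial_y$ maps each side to $(y-x)P'(x)P'(y)$ and both sides
vanish at infinity. Lemma~\ref{lem:saddle} gives
$|U_j|\lesssim a/(\mu_j^2+\omega^2)$ and $|U_j'|\lesssim a\omega\varepsilon/(\mu_j^2+\omega^2)$.
The second assertion now follows from the identity
\[
 \sum_j\frac{2\mu_j}{(\mu_j^2+\omega(x)^2)(\mu_j^2+\omega(y)^2)}
 =\frac{x-y}{\omega(y)^2-\omega(x)^2}.
\]
On the diagonal, \eqref{eq:CD} gives $K(x,x)=\sum_j2\mu_j(U_j'^2-U_jU_j'')$. By
Lemma~\ref{lem:saddle}, this equals $a^2N(2\omega)^{-1}(1+O(N^{-1/2}))$.
\end{proof}

\subsection{Zeros of the step response}
The preceding estimates deteriorate where $N$ is small. We show that the zeros
of $P$ avoid that region.

\begin{lemma}\label{lem:zeros}
The function $P$ has exactly $n$ real zeros $x_1<\cdots<x_n$. They satisfy
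$k-1<\tau(x_k)<k$ and $N(x_k)>\nu_0$, where $\nu_0>0$ is absolute. Moreover,
\begin{equation}\label{eq:Q}
 Q(t):=\int_0^tP(u)^2\,du\lesssim1/\omega(t),\qquad0<t<\Delta(0).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$ and take $\omega(t)=1$. For $u>0$,
\begin{equation}\label{eq:arc}
 P(u)=\frac1\pi\Re\int_0^{\pi/2}e^{(u-t)e^{i\varphi}}E(e^{i\varphi})\,d\varphi
 +\frac1\pi\Im\int_1^\infty e^{iuy}\theta(iy)\,\frac{dy}y .
\end{equation}
For $u\le t$ the first term is $O(1/(1+t-u))$ by Lemma~\ref{lem:contour}. The
second has bounded $L^2$ norm by Plancherel's theorem. This proves \eqref{eq:Q}.

Next let $N=N(t)$ be small, and take $u=t$. By \eqref{eq:hprime},
$|E'(e^{i\varphi})|\le N/\sin\varphi$. Hence the first term in \eqref{eq:arc} is
$\frac12\cos\pi\tau+O(N)$. The second is $\pi^{-1}\Im(e^{i\pi\tau}I)$, where
\[
 I=\int_1^\infty e^{i\Psi(y)}\frac{dy}y,\qquad\Psi(y)=\int_1^y(t-\Delta).
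\]
Since $1/(y\Psi')$ decreases, changing the variable to $\Psi$ shows that
$\Im I\ge0$. Since $\Psi'(2)\gtrsim N$, integration by parts on $y>1/N$ gives
$|I|\lesssim\log(1/N)$. Finally,
$\pi\tau=\sum_j\int_0^{\mu_j}4(1+y^2)^{-2}dy$, and the $j$th term is within
$O(\eta_j)$ of $0$ or $\pi$. So $\sin\pi\tau=O(N)$. Altogether,
\begin{equation}\label{eq:flat}
 P(t)\cos\pi\tau(t)\ge\tfrac12-O(N\log(1/N))\ge\tfrac14
 \qquad\text{if }N(t)\le\nu_0 .
\end{equation}
Letting $t\uparrow\Delta(0)$ gives $(-1)^nP(\Delta(0))>0$.

Now suppose that $\tau(t)=k\in\{1,\ldots,n-1\}$. The function $\Im h(x+iy)$ is $ty$
plus the sum of the angles subtended by the segments $[-\mu_j,\mu_j]$. It is even
in $x$ and decreases strictly to $ty$ as $|x|$ increases. On the imaginary axis it
has the strict minimum $\pi k$ at $y=1$. Thus, for $0<y<\pi k/t$, there is a unique
point $s=x(y)+iy$ with $\Im h(s)=\pi k$ and
$\operatorname{sgn}x(y)=\operatorname{sgn}(1-y)$. This curve runs from $[\mu_n,\mu_1]$
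through $i$ to $\Re s=-\infty$. Along it, $E=(-1)^k|E|$, and
$d\log|E|/dy=-|h'|^2/\Im h'$ has the sign of $x(y)$. Integrating by parts, we get
\[
 (-1)^k\pi P(t)=\int|E|\,d\arg s\ge\int\Bigl(\frac\pi2-\arg s\Bigr)\,d|E|>0 .
\]
So $P$ has a zero in each interval $\{k-1<\tau<k\}$, $1\le k\le n$. It has no
others, because $P\in V+\C1$. By \eqref{eq:flat}, $N(x_k)>\nu_0$.
\end{proof}

We write $\omega_k,\zeta_k,N_k,v_k$ for the values at $x_k$. The zeros turn out to be
uniformly simple.

\begin{lemma}\label{lem:simple}
One has $|P'(x_k)|\asymp a(x_k)$ and $\varepsilon(x_k)\lesssim N_k^{-1/2}$. The function
$\log|P|$ is concave on each interval free of zeros.
\end{lemma}

\begin{proof}
Suppose that a real function $g$ in a $d$-dimensional exponential space has
$d-1\ge1$ simple real zeros. Then
\begin{equation}\label{eq:laguerre}
 g'^2\ge gg''\quad\text{on }\R .
\end{equation}
Indeed, $g'/g$ runs from $+\infty$ to $-\infty$ between consecutive zeros. If it
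increased anywhere, some $g'-cg$ would have $d$ zeros. Taking $g=P$ gives the
concavity.

Lemma~\ref{lem:saddle} gives $P=a\omega^{-1}(\sin\beta+O(N^{-1/2}))$ and
$P'=a(\cos\beta+O(N^{-1/2}))$. It remains only to bound $|P'(x_k)|$ from below when
$N_k$ is bounded. Suppose, to the contrary, that along a sequence of examples
$\omega_k=1$, $N_k$ is bounded, and $P'(x_k)\to0$. By Lemma~\ref{lem:compact}, we may
assume that $P(x_k+u)$ converges near $[0,\infty)$ to a holomorphic function $p$.
This function is not zero, since $E_*(s)/s$ is unbounded near $0$. Thus $p$ has
a zero of some finite order $r\ge2$ at the origin.

Replace $P$ by zero on the negative axis. By \eqref{eq:Q}, we may also assume
that $P(x_k+\cdot)$ converges weakly in $L^2(-\infty,0)$. The limit, again denoted
by $p$, is nonzero. Hence there is $\lambda>0$ for which
$Y(u)=\int_{-\infty}^ue^{\lambda w}p(w)\,dw$ satisfies $Y(0)\ne0$.

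For $\gamma>\lambda$, the function $g(t)=P(t)-\gamma\int_0^te^{-\lambda(t-w)}P(w)\,dw$ has
Laplace transform $\theta(s)(s+\lambda-\gamma)/(s(s+\lambda))$. It belongs to an
exponential space of dimension $n+2$ and is orthogonal to one of dimension
$n+1$. It therefore satisfies \eqref{eq:laguerre}, and so does $e^{\lambda t}g$. In the
limit,
\[
 (Y''-\gamma Y')^2\ge(Y'-\gamma Y)(Y'''-\gamma Y'')\quad\text{near }0 .
\]
The left side is $O(u^{2r-2})$, and the right side vanishes to order exactly
$r-2$. So $r$ is even. Letting $\gamma\to\infty$ gives $Y'^2\ge YY''$, where the two sides
vanish to orders $2r$ and $r-1$. So $r$ is odd, a contradiction.
\end{proof}

Since $|P''|\lesssim a\omega$ near $x_k$, there is an absolute $\rho>0$ such that the
intervals $J_k=[x_k-\rho/\omega_k,x_k+\rho/\omega_k]$ are disjoint and
\begin{equation}\label{eq:J}
 |P(t)|\asymp a(x_k)|t-x_k|,\qquad\omega(t)\asymp\omega_k,\qquad N(t)\asymp N_k
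 \qquad(t\in J_k).
\end{equation}
The disjoint intervals $\zeta(J_k)$ extend a distance $\asymp1/N_k$ to each side of
$\zeta_k$. Hence, for every $c>0$,
\begin{equation}\label{eq:schur}
 \sup_k\sum_lN_l^{-1}e^{-c|\zeta_k-\zeta_l|}\le C_c .
\end{equation}
By Schur's test, the matrix $\bigl((N_kN_l)^{-1/2}e^{-c|\zeta_k-\zeta_l|}\bigr)$ has norm at
most $C_c$. Finally, Lemma~\ref{lem:bernstein}(ii) and the inequality
$\max_J|F|^2\le|J|^{-1}\|F\|_J^2+2\|F\|_J\|F'\|_J$, where $\|\cdot\|_J$ is the $L^2(J)$
norm, give for every index set $A$
\begin{equation}\label{eq:PP}
 \sum_{k\in A}\frac{\max_{J_k}|F|^2}{\omega_k}\lesssim\|F\|\,\|F\|_{\bigcup_{k\in A}J_k},
 \qquad\sum_k\frac{\max_{J_k}|F'|^2}{\omega_k^3}\lesssim\|F\|^2 .
\end{equation}

\section{Riesz bases of time samples}\label{sec:riesz}

\subsection{Finite M\"untz spaces}
We keep the setting of Section~\ref{sec:estimates}. Let $L_k\in V$ be the Lagrange
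functions, $L_k(x_l)=\delta_{kl}$. Where $N_k$ is bounded, the asymptotic formulas
give no lower estimate, and we control $L_k$ by counting zeros.

\begin{lemma}\label{lem:lagrange}
For each $N_*$, the family $\{\omega_k^{1/2}L_k:N_k\le N_*\}$ has a Bessel bound
depending only on $N_*$.
\end{lemma}

\begin{proof}
Constants may depend on $N_*$. Fix $k$, take $\omega_k=1$, and put $L=L_k$ and
$\kappa=L/P$. The only real singularity of $\kappa$ is a simple pole at $x_k$. For every
real $c$, the function $L-cP$ has at most $n$ zeros, and $n-1$ of them are at the
nodes $x_l$, $l\ne k$. Thus $\kappa$ is injective. It does not vanish, since $L$ has
at most $n-1$ zeros. It follows that $|\kappa|$ decreases as one moves away from $x_k$
in either direction, and that $LP$ changes sign only at $x_k$. Since
$\widehat P=\theta/s$, we have $\int_0^\infty LP=0$, and so
\begin{equation}\label{eq:balance}
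 \int_0^\infty|LP|=2\int_0^{x_k}|LP| .
\end{equation}

On $J_k$ we have $L>0$, $L(x_k)=1$, and $|L''|\lesssim\|L\|$ by
Lemma~\ref{lem:bernstein}(i). Put $r=\min\{\rho,\|L\|^{-1/2}\}$. For $|u|\le r$,
\[
 0<L(x_k+u)\le L(x_k+u)+L(x_k-u)\le2+C\|L\|u^2\lesssim1 .
\]
By \eqref{eq:J} and monotonicity, $|\kappa|\lesssim1/r$ for $|t-x_k|\ge r$. Then
\eqref{eq:Q} and \eqref{eq:balance} give $\int|LP|\lesssim1/r$, and
\[
 \|L\|^2\lesssim r+\frac1r\int_0^\infty|LP|\lesssim r^{-2}\lesssim1+\|L\| .
\]
Hence $\|L\|\lesssim1$ and $r\asymp1$. For $t>x_k$, monotonicity also gives
$|\kappa(t)|(Q(t)-Q(x_k))\le\int|LP|\lesssim1$. Undoing the normalization, we obtain
\[
 |L_k(t)|\lesssim\mathbf 1_{J_k}(t)+\frac{|P(t)|}{1+\omega_kQ(t)} .
\]
The functions $\omega_k^{1/2}\mathbf 1_{J_k}$ are orthogonal and bounded in norm. For the
second terms, $P^2\,dt=dQ$ and
\[
 \int_0^\infty\frac{(\omega_k\omega_l)^{1/2}\,dQ}{(1+\omega_kQ)(1+\omega_lQ)}
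 \lesssim e^{-|\zeta_k-\zeta_l|/4}.
\]
Now apply \eqref{eq:schur}.
\end{proof}

Combining this bound with near-orthogonality at the other nodes gives the
sampling theorem for exponential sums.

\begin{theorem}\label{thm:finite}
There is an absolute constant $C$ such that, for all $n$, all
$\mu_1,\ldots,\mu_n>0$, and all $F\in V$,
\[
 C^{-1}\int_0^\infty|F|^2\le\sum_{k=1}^n\frac{|F(x_k)|^2}{\omega(x_k)}
 \le C\int_0^\infty|F|^2 .
\]
\end{theorem}

\begin{proof}
The upper bound is in \eqref{eq:PP}. Since $\dim V=n$, it remains to show that
$\|c\|\lesssim\|F\|$ for $F=\sum c_kv_k$. Let $A=\{k:N_k>N_*\}$. By
Lemmas~\ref{lem:kernel} and~\ref{lem:simple},
\[
 |\ip{v_k}{v_l}|\lesssim
 \frac{N_k^{-1/2}+N_l^{-1/2}}{\sqrt{N_kN_l}\,\sinh(|\zeta_k-\zeta_l|/2)},\qquad k\ne l .
\]
There are $O(N_k)$ indices $l$ with $|\zeta_k-\zeta_l|\le1$, and for them
$|\zeta_k-\zeta_l|\gtrsim|k-l|/N_k$. These entries have row sums
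$O(N_k^{-1/2}\log N_k)$ for $k\in A$. The remaining entries with $k,l\in A$ form a
matrix of norm $O(N_*^{-1/2})$ by \eqref{eq:schur}. The diagonal entries are
$1/\pi+O(N_*^{-1/2})$. So, for a large absolute $N_*$, the Gram matrix of
$(v_k)_{k\in A}$ is at least $1/4$.

Since $c_k=\ip F{\omega_k^{1/2}L_k}$, Lemma~\ref{lem:lagrange} gives
$\sum_{k\notin A}|c_k|^2\lesssim\|F\|^2$. Then also
\[
 \sum_{k\in A}|c_k|^2\le4\Bigl\|F-\sum_{k\notin A}c_kv_k\Bigr\|^2\lesssim\|F\|^2 .
 \qedhere
\]
\end{proof}

\subsection{Passage to dynamical frames}
From now on $\theta$ is any function \eqref{eq:theta} with $\dim V=\infty$. Let $\theta_n$
be the finite product formed from the $\mu_j$ with $j\le n$ and, if $b>0$, from $n$
copies of $b/(2n)$. A superscript $(n)$ marks the objects attached to $\theta_n$, and
$\Pi_n$ is the projection onto $V^{(n)}$. Then $\theta_n\to\theta$ on $i\R\setminus\{0\}$, so $\Pi_n$
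converges strongly to the projection onto $V$. The functions
$\omega^{(n)},N^{(n)},\tau^{(n)}$, and $P^{(n)}$ converge locally uniformly to $\omega,N,\tau$,
and $P$.

Differentiation $D$ on $V^{(n)}$ has real eigenvalues, and $D+D^*$ has rank one.
Hence $2\|D\|_{\rm HS}^2\le\|D+D^*\|_{\rm HS}^2=(2\operatorname{tr}D)^2$, which is bounded in
$n$. Therefore
\begin{equation}\label{eq:entire}
 |F(z)|\le C_\theta e^{C_\theta|z|}\|F\|,\qquad F\in V^{(n)},\ z\in\C .
\end{equation}
If $F_n\in V^{(n)}$ converge weakly, then the limit lies in $V$ and the convergence
is locally uniform in $\C$. In particular, $V$ consists of entire functions
satisfying \eqref{eq:entire}, $K^{(n)}\to K$ locally uniformly, and $K_0=-P'$. The
estimates in Lemmas~\ref{lem:contour}, \ref{lem:bernstein}, and~\ref{lem:kernel}
pass to the limit. Formula \eqref{eq:hankel} and Lemma~\ref{lem:compact} hold with
the same proofs.

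\begin{proposition}\label{prop:infinite}
The positive zeros $x_1<x_2<\cdots$ of $P$ satisfy $k-1\le\tau(x_k)\le k$. There is an
absolute $\delta_0\in(0,1)$ such that $\{v(t_k)\}$ is a Riesz basis for $V$, with absolute
bounds, whenever $|\tau(t_k)-\tau(x_k)|\le\delta_0$ for all $k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:zeros}, we may pass to a subsequence so that $x_k^{(n)}\to x_k$ for
every $k$. By Lemma~\ref{lem:simple} and \eqref{eq:J}, the $x_k$ are distinct simple
zeros of $P$. Concavity of $\log|P^{(n)}|$ excludes other positive zeros. The
estimates \eqref{eq:J}--\eqref{eq:PP} pass to the limit.

For $F\in V$, apply Theorem~\ref{thm:finite} to $\Pi_nF$. Since $\Pi_nF\to F$ in $L^2$,
the first inequality in \eqref{eq:PP} makes the tails of the sums uniformly
small. So $\{v_k\}$ is a frame with the same bounds. Finitely supported data can
be interpolated in $V^{(n)}$ with uniform bounds, and a weak limit interpolates
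them in $V$. Hence $\{v_k\}$ is a Riesz basis. Finally, for small $\delta_0$ we have
$t_k\in J_k$ and $|t_k-x_k|\lesssim\delta_0/\omega_k$. By \eqref{eq:PP},
$\sum_k|F(t_k)-F(x_k)|^2/\omega_k\lesssim\delta_0^2\|F\|^2$, so the Riesz basis property
persists.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Assume that \eqref{eq:orbit} is a frame and that $\sigma(T)\subset(0,\infty)$. Let $x_k$ be
the positive zeros of the step response \eqref{eq:P}. Then $k-1\le\tau(x_k)\le k$,
and, with an absolute constant $C$,
\[
 C^{-1}\ip{\G h}h\le\sum_{k\ge1}\sum_{j=1}^m\frac{|\ip h{T^{x_k}f_j}|^2}{\omega(x_k)}
 \le C\ip{\G h}h,\qquad h\in\Hh .
\]
If $m=1$, then the $x_k$ are the positive solutions of \eqref{eq:times}, and
$\{T^{x_k}f/\|T^{x_k}f\|\}$ is a Riesz basis for $\Hh$. The inequalities and the basis
property remain valid for all times $t_k$ with $|\tau(t_k)-\tau(x_k)|\le\delta_0$.
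\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:infinite} to each $F_{h,j}$. For $m=1$, the adjoint of
the isomorphism $h\mapsto F_{h,1}$ maps $K_t$ to $T^tf$. It therefore maps $\{v(t_k)\}$
to a Riesz basis, and normalization preserves this property. Also
$K_0=F_{\G^{-1}f,1}$, and $P(x)=1-\int_0^xK_0$ is real. This gives \eqref{eq:times}.
\end{proof}

\section{Completeness and the Nyquist density}\label{sec:density}

\subsection{A comparison principle}
Moving the nearest nodes toward a point can only reduce the influence of the
distant nodes on that point. This transfers information from $(x_k)$ to arbitrary
times. We again write $L_k$ for the Lagrange functions of $(x_k)$, and we note
that $K_t$ is defined for all real $t$.

\begin{lemma}\label{lem:compare}
Let $A$ be a finite index set. Let $y_l=x_l$ for $l\notin A$, and let $y_l\in\R$, $l\in A$,
satisfy $\det(L_l(y_i))_{i,l\in A}\ne0$. For $t\notin\{y_l\}$, write
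$K_t=\sum_l\alpha_lK_{y_l}$. On each side of $t$, move finitely many of the nodes $y_l$
nearest to $t$ strictly closer to $t$, preserving their order, and call their new
positions $\lambda_i$. Then
\[
 K_t=\sum_ic_iK_{\lambda_i}+\sum_{l\text{ unmoved}}r_lK_{y_l},\qquad|r_l|\le|\alpha_l| .
\]
\end{lemma}

\begin{proof}
First let the space have finite dimension $n$. Move the nodes one at a time,
starting with the nearest. Suppose that $y_i$ is being moved and that $y_l$ is
never moved. By Cramer's rule, $\alpha_l=F_1(y_i)/F_2(y_i)$, where $F_1,F_2\in V$ are
real, both vanish at the other $n-2$ nodes, $F_1(t)=0$, and $F_2(y_l)=0$. Since
$F_1-cF_2$ has at most $n-1$ zeros, $F_1/F_2$ is injective on $\R\setminus\{y_l\}$. It
vanishes at $t$, and $y_l$ does not lie between $t$ and $y_i$. So $|\alpha_l|$ decreases
as $y_i$ approaches $t$.

In general, apply this in $V^{(n)}$, with $x_l^{(n)}$ in place of $x_l$ for $l\notin A$. The
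coefficients are determined by
\begin{equation}\label{eq:alpha}
 L_l(t)=\sum_{i\in A}\alpha_iL_l(y_i)\ \ (l\in A),\qquad
 \alpha_l=L_l(t)-\sum_{i\in A}\alpha_iL_l(y_i)\ \ (l\notin A).
\end{equation}
Hence $\alpha_l^{(n)}\to\alpha_l$, and $\sum_{l\notin A}\omega_l^{(n)}|\alpha_l^{(n)}|^2$ is bounded. So
$\sum_ic_i^{(n)}K^{(n)}_{\lambda_i}$ is bounded in norm. The kernels $K_{\lambda_i}$ are
linearly independent. Otherwise a nonzero entire function, and hence a nonzero
polynomial, would annihilate the bounded operator $d/dt$ on $V$, which is
impossible for $\dim V=\infty$. Thus the $c_i^{(n)}$ are bounded. Pair the identity
with $\Pi_nF$ and pass to the limit along a subsequence, using \eqref{eq:PP} for
the tails.
\end{proof}

The first consequence is a completeness criterion. It is sharp, because for
$m=1$ the deletion of a single $x_k$ destroys completeness.

\begin{theorem}\label{thm:complete}
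If $\lambda_1<\lambda_2<\cdots$ and $\sup_k(\lambda_k-x_k)<\infty$, then
$\{T^{\lambda_k}f_j\}_{k,j}$ is complete in $\Hh$, and $\{K_{\lambda_k}\}$ is complete in $V$.
\end{theorem}

\begin{proof}
Let $F\in V$ vanish at every $\lambda_k$. After a left translation we may assume that
$\lambda_k<x_k$ for all $k$. For $t<\lambda_1$, move $x_1,\ldots,x_k$ to $\lambda_1,\ldots,\lambda_k$.
Lemma~\ref{lem:compare} gives $|F(t)|\le\sum_{l>k}|L_l(t)F(x_l)|$. This series
converges by Proposition~\ref{prop:infinite}. Letting $k\to\infty$, we find that the
entire function $F$ vanishes on a half-line.
\end{proof}

\begin{corollary}\label{cor:subset}
Let $m=1$, and let $0\le\lambda_k\uparrow\infty$ satisfy $\tau(\lambda_{k+1})-\tau(\lambda_k)\le\delta_0$ for
large $k$. Then $\{T^{\lambda_k}f/\|T^{\lambda_k}f\|\}$ contains a Riesz basis with
$\tau(R)+O(1)$ times in $[0,R]$. This applies to every sequence with bounded gaps,
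and in particular to $\Nzero$.
\end{corollary}

\begin{proof}
For $k>k_0$, choose $t_k$ from the sequence with $|\tau(t_k)-\tau(x_k)|\le\delta_0$. By
Theorem~\ref{thm:main}, these times give a Riesz sequence of codimension $k_0$.
Since $\delta_0<1$, the whole family is complete by Theorem~\ref{thm:complete}. So
$k_0$ further vectors from it complete the basis. The last assertion follows
from $\tau'=\omega/\pi\to0$.
\end{proof}

\subsection{Stable sampling at arbitrary times}
We now assume that
\begin{equation}\label{eq:nogaps}
 \liminf_{t\to\infty}N(t)>0 .
\end{equation}
This holds if $b>0$ or if $\inf_j\mu_{j+1}/\mu_j>0$. Fix a set $\Lambda\subset(0,\infty)$ such
that $\tau(\Lambda)$ is uniformly separated. We work on a half-line $[t_*,\infty)$, $t_*>0$,
whose interior contains $\Lambda$ and $x_1$. There $N\ge\nu>0$, so $\log\omega$ and $\log N$
are Lipschitz functions of $\tau$. Constants may now depend on $\theta$ and $\Lambda$. We
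first need uniform linear independence of neighboring kernels.

\begin{lemma}\label{lem:independent}
Given $R$, there is $c_R>0$ such that $\|\sum c_iv(t_i)\|\ge c_R\|c\|$ whenever
$N(t_i)\le R$ and $1/R\le|\tau(t_i)-\tau(t_l)|\le R$ for $i\ne l$. Moreover, $\|v(t)\|\asymp1$.
\end{lemma}

\begin{proof}
Suppose that the inequality fails along a sequence, and normalize $\omega=1$ at the
leftmost point. By \eqref{eq:hankel} and Lemma~\ref{lem:compact}, there is a
nonzero sum $\psi=\sum c_ie^{u_is}$ such that $E_*\psi$ is holomorphic near $0$. Then
$E_*$ is meromorphic near $0$. Being unimodular on $i\R$, it is holomorphic and
nonzero at $0$. However, for $0<y<1$, the quantity $y^2|(\log E_*)''(iy)|$ is a limit
of values of $N$, and so is at least $\nu$. This is a contradiction. The last
assertion follows from the case of one point and Lemma~\ref{lem:kernel}.
\end{proof}

\begin{theorem}\label{thm:density}
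Assume the hypotheses of Theorem~\ref{thm:main} and \eqref{eq:nogaps}. Let
$\Lambda\subset(0,\infty)$, with $\tau(\Lambda)$ uniformly separated.

\textup{(i)} If $D_+^-(\tau(\Lambda))>1$, then
$\{\omega(\lambda)^{-1/2}T^\lambda f_j:\lambda\in\Lambda,\ 1\le j\le m\}$ is a frame.

\textup{(ii)} If $m=1$ and this family is a frame, then $D_+^-(\tau(\Lambda))\ge1$.

\noindent For $m=1$ one has $\omega(\lambda)\asymp\|T^\lambda f\|^2$.
\end{theorem}

\begin{proof}
The last assertion follows from Lemma~\ref{lem:independent}. By
Proposition~\ref{prop:model}, it suffices to prove (i) and (ii) for the family
$\{v(\lambda)\}$ in $V$. This family is Bessel by the argument for \eqref{eq:PP}. Put
\[
 I_k=\{k-1\le\tau\le k\},\qquad
 S_{k,R}(F)=\sum_{|\tau(\lambda)-k|\le R}|F(\lambda)|^2/\omega(\lambda).
\]

For (i), choose $D$ and $q\in(1,2]$ with $q^2<D<D_+^-(\tau(\Lambda))$. Every interval of
length $\ell$ in $[0,\infty)$ contains at least $D\ell-C$ points of $\tau(\Lambda)$. In
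particular, the family is complete by Theorem~\ref{thm:complete}. We shall find
$k_0$ such that
\begin{equation}\label{eq:goal}
 \sum_{k>k_0}\|F\|_{I_k}^2\le C\sum_{\lambda\in\Lambda}\frac{|F(\lambda)|^2}{\omega(\lambda)}
 +\frac12\|F\|^2,\qquad F\in V .
\end{equation}
Restriction to a bounded interval is compact on $V$ by \eqref{eq:entire}. So
\eqref{eq:goal} bounds the analysis operator from below up to a compact term.
Being injective, that operator is then bounded below \cite[Lemma~3]{Peetre61}.

\emph{Step 1: cells where $N$ is large.}
We claim that for each $\eta>0$ there is $R$ such that, if $k\ge2R$ and $N_k\ge R$, then
\[
 \|F\|_{I_k}^2\le R\,S_{k,R}(F)+\eta\sum_{r=0}^R\sum_{|l-k|\le R}
 \frac{q^{-4r}}{1+(l-k)^2}\int_{I_l}\frac{|F^{(r)}|^2}{\omega^{2r}} .
\]
Otherwise, take counterexamples with $R\to\infty$ and $\|F\|_{I_k}=1$, and consider the
functions $\omega_k^{-1/2}F(x_k+u/\omega_k)$. Since $N_k\to\infty$, we have $\omega/\omega_k\to1$ and
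$\tau-\tau(x_k)\to u/\pi$ locally uniformly in $u$. A subsequence therefore converges
locally, with all derivatives, to a function $g\ne0$ such that
$\int|g^{(r)}|^2(1+u^2)^{-1}du\le Cq^{4r}$ for all $r$. It follows that
$|g^{(r)}(u)|\le C(1+|u|)q^{2r}$. So $g$ is entire and
$|g(z)|\le C(1+|z|)e^{q^2|\Im z|}$. But $g$ has at least $D\ell/\pi-C$ zeros in every real
interval of length $\ell$. Since $D>q^2$, this contradicts Jensen's formula.

Choose $N_*$ large in terms of $R$, and sum the claim over $k\ge2R$ with $N_k\ge N_*$.
On all cells involved, $N>N_*/2$, and $M(r,N_*/2)\le2$ for $r\le R$. By
Lemma~\ref{lem:bernstein}(ii), the last terms sum to at most $C_q\eta\|F\|^2$, with
$C_q$ independent of $R$. We fix $\eta$, and then $N_*$, so that this is at most
$\|F\|^2/4$.

\emph{Step 2: localization of the basis.}
Write $v(t)=\sum_l\ell_l(t)v_l$, so that $\ell_l(t)=(\omega_l/\omega(t))^{1/2}L_l(t)$. We claim
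that, for some $\gamma>0$,
\begin{equation}\label{eq:decay}
 \sup_{t\ge t_*}\sum_le^{2\gamma|\zeta_l-\zeta(t)|}|\ell_l(t)|^2<\infty .
\end{equation}
We use the standard device of exponential conjugation. Let $\Gamma$ be the Gram
matrix of $(v_l)$, and let $W=\operatorname{diag}(e^{\gamma|\zeta_l-\zeta(t)|})$ with
$\gamma\le1/8$. By Lemma~\ref{lem:kernel}, the entries of $W\Gamma W^{-1}-\Gamma$ are at most
$C\gamma(N_iN_l)^{-1/2}e^{-|\zeta_i-\zeta_l|/4}$ in modulus. This matrix has norm $O(\gamma)$
by \eqref{eq:schur}. So $W\Gamma^{-1}W^{-1}$ is bounded uniformly in $t$ when $\gamma$ is
small. The sequence $W(\ip{v(t)}{v_l})_l$ is bounded in $\ell^2$: use the Bessel
inequality where $|\zeta_l-\zeta(t)|\le1$, and Lemma~\ref{lem:kernel} with
\eqref{eq:schur} elsewhere. This proves \eqref{eq:decay}.

\emph{Step 3: cells where $N_k<N_*$.}
Since $D>1$, there is an integer $p$ with the following property. For $t\in I_k$,
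the $i$th point of $\Lambda$ on either side of $t$ satisfies
$|\tau(\lambda)-k|<\max\{i,p\}-1$, provided that $k$ is large in terms of $i$.

Let $A=\{k-p+1,\ldots,k+p\}$, and normalize $\omega_k=1$. By
Lemma~\ref{lem:bernstein}(i), the function $\det(L_l(y_i))_{i,l\in A}$ is uniformly
bounded on a complex neighborhood of fixed size of the cube
$[x_{k-p},x_{k+p+1}]^{2p}$. It equals one when $y_i=x_i$, and the gaps between the
nodes here are comparable to one. By normal families and the identity theorem,
its modulus is at least a fixed $c>0$ for some choice of $p$ points $y_i$ in
$(x_{k-p},x_{k-p+1})$ and $p$ points in $(x_{k+p},x_{k+p+1})$. Replace the nodes $x_l$,
$l\in A$, by these points. By \eqref{eq:alpha} and \eqref{eq:decay}, the coefficients
of $v(t)$, $t\in I_k$, in the modified basis satisfy a uniform bound of the form
\eqref{eq:decay}.

Let $R\ge p$, let $k$ be large, and let $t\in I_k\setminus\Lambda$. On each side of $t$, the $i$th
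point of $\Lambda$ is strictly closer to $t$ than the $i$th modified node, for $i\le R$.
Move these $2R$ nodes to the corresponding points of $\Lambda$.
Lemma~\ref{lem:compare} gives
\[
 v(t)=\sum_{|\tau(\lambda)-k|\le R}c_\lambda v(\lambda)+\sum_{|l-k|\ge R}r_lv_l,\qquad
 \sum_le^{2\gamma|\zeta_l-\zeta_k|}|r_l|^2\le C,
\]
with $C$ independent of $R$. By Lemma~\ref{lem:independent}, $\|c\|\le C_R$. Since
$\int_{I_k}\omega=\pi$, we obtain
\[
 \|F\|_{I_k}^2\le C_RS_{k,R}(F)
 +C\sum_{|l-k|\ge R}e^{-2\gamma|\zeta_l-\zeta_k|}|\ip F{v_l}|^2 .
\]
In the last sum, $e^{3|\zeta_l-\zeta_k|}\gtrsim R/N_*$ by \eqref{eq:tauzeta}. By
\eqref{eq:schur}, the total of the last terms over all $k$ with $N_k<N_*$ is
$O(R^{-\gamma/3})\|F\|^2$. This is at most $\|F\|^2/4$ for large $R$. Together with
Step~1, this proves \eqref{eq:goal} and (i).

\emph{Step 4: necessity.}
Let $R\ge10$, and define $z$ by $N_k(e^{3z}-1)=R$. To each $\lambda$ with $|\tau(\lambda)-k|>R$,
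attach an interval of small fixed $\tau$-length on the side facing $x_k$. These
intervals are disjoint and have $\zeta$-length $\asymp1/N(\lambda)$. By \eqref{eq:tauzeta},
they lie in $\{|\zeta-\zeta_k|>z\}$. Lemma~\ref{lem:kernel} therefore gives
\[
 \sum_{|\tau(\lambda)-k|>R}|\ip{v(\lambda)}{v_k}|^2
 \lesssim\frac1{N_k}\int_z^\infty\frac{dy}{\sinh^2(y/2)}
 =\frac{4(e^{2z}+e^z+1)}R\lesssim R^{-1/3}.
\]
Let $X=\operatorname{span}\{v_k:j<k\le j+n\}$, with projection $\Pi_X$. Let $X_0\subset X$
consist of the functions vanishing on
$\Lambda_0=\{\lambda\in\Lambda:j-R\le\tau(\lambda)\le j+n+R\}$. Summing the lower frame
inequality over an orthonormal basis of $X_0$ gives
\[
 n-\#\Lambda_0\le\dim X_0\lesssim\sum_{\lambda\notin\Lambda_0}\|\Pi_Xv(\lambda)\|^2
 \lesssim\sum_{k=j+1}^{j+n}\sum_{\lambda\notin\Lambda_0}|\ip{v(\lambda)}{v_k}|^2
 \lesssim nR^{-1/3},
\]
uniformly in $j$. Letting $n\to\infty$ and then $R\to\infty$ proves (ii).
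\end{proof}

\section{Sharpness}\label{sec:sharp}

Density does not decide the critical case of Theorem~\ref{thm:density}. For $m=1$,
the sets $\{x_k\}_{k\ge1}$ and $\{x_k\}_{k\ge2}$ both have density one, and only the first
gives a frame. The next example shows that \eqref{eq:nogaps} cannot be omitted.

\begin{example}
Let $T$ be diagonal in an orthonormal basis $(\phi_j)$, with $\mu_j=e^{-j^2}$, and let
$f=\sum\mu_j^{1/2}\phi_j$. The orbit is a Carleson frame \cite[Theorem~3.16]{ACMT17}.
If $i$ is the first index with $\mu_it\le1$, then $\tau(t)=i+O(1)$ by
Example~\ref{ex:clocks}, and
\[
 |\ip{T^tf}{\phi_j}|^2/\|T^tf\|^2\lesssim(\mu_j/\mu_i)e^{-2\mu_jt}.
\]
Form $\tau(\Lambda)$ by deleting from $\frac12\mathbb N$ the intervals $[j-C,j+C]$, where $j$
runs through the powers of two and $C$ is large. This set has density two. For
such $j$, every $t\in\Lambda$ has $i<j$ or $i\ge j+2$, so the sum of the above bounds over
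$\Lambda$ tends to zero with $j$. Thus the normalized samples are not a frame.
\end{example}

The frame theorems of \cite{KMM26} allow the spectrum to lie in a sector. The
Riesz basis theorem does not, even when the essential spectrum is $\{1\}$. We
deduce this from the theorem of Kozma, Nitzan, and Olevskii \cite{KNO23}: there is
a set $S\subset[0,1]$ of positive measure such that $L^2(S)$ has no Riesz basis
$\{e^{iy\xi}\}_{y\in Y}$ with $Y\subset\R$.

\begin{proposition}
For every $c\in(0,\pi)$ there is a frame $\{T^nf\}_{n\ge0}$, with $T$ normal and
invertible, $\sigma(T)\subset\{|\arg z|\le c\}$, and essential spectrum $\{1\}$, such that
$\{T^\lambda f/\|T^\lambda f\|\}_{\lambda\in\Lambda}$ is not a Riesz basis for any $\Lambda\subset[0,\infty)$.
\end{proposition}

\begin{proof}
Choose nonempty sets $M_j\subset\{0,\ldots,j-1\}$ such that
$S_j=\bigcup_{l\in M_j}[l/j,(l+1)/j)$ satisfies $|S_j\triangle S|\to0$. On
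$\bigoplus_j\ell^2(M_j)$, let $T$ be diagonal with entries $e^{-\epsilon_j(1-il)}$, and let $f$
have coordinates $\epsilon_j^{1/2}$. If $\epsilon_j\downarrow0$ fast enough, the spectral
conditions hold and the eigenvalues form a Carleson sequence. So the orbit is
a frame \cite[Theorem~3.16]{ACMT17}.

Put $u_j(y)=|M_j|^{-1/2}(e^{iyl/j})_{l\in M_j}$ for $y\in\R/2\pi j\mathbb Z$. Then
$T^tf=\sum_j(\epsilon_j|M_j|)^{1/2}e^{-\epsilon_jt}u_j(j\epsilon_jt)$. Again by fast decrease, for
$\epsilon_j^{-1/2}\le t<\epsilon_{j+1}^{-1/2}$ we have
\[
 T^tf/\|T^tf\|=\alpha_tu_j(y_t)+\beta_tu_{j+1}(0)+O(2^{-j}),
\]
where $y_t=j\epsilon_jt$, $\alpha_t,\beta_t\ge0$, and $\alpha_t^2+\beta_t^2=1$.

Suppose that $\Lambda$ gives a Riesz basis, and let $\Lambda_j$ be its part in this time
interval. The main terms span at most $j+1$ dimensions, so $\#\Lambda_j\le j+1$ for
large $j$. The errors are therefore square summable. Hence there are $A,B>0$
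such that, for large $j$, all $d\in\ell^2(\Lambda_j)$, and all $h\in\ell^2(M_j)$,
\begin{gather}
 A\|d\|^2\le\Bigl\|\sum_{\Lambda_j}d_\lambda\alpha_\lambda u_j(y_\lambda)\Bigr\|^2
 +\Bigl|\sum_{\Lambda_j}d_\lambda\beta_\lambda\Bigr|^2\le B\|d\|^2,\label{eq:k1}\\
 A\|h\|^2\le\sum_{\Lambda_j}\alpha_\lambda^2|\ip h{u_j(y_\lambda)}|^2+B|\ip h{u_j(0)}|^2.
 \label{eq:k2}
\end{gather}
By \eqref{eq:k1}, $\sum_{\Lambda_j}\beta_\lambda^2\le B$. So there is an arc of length $\sqrt j$,
with center $z_j\in[j,2j]$, such that the sum of $\beta_\lambda^2$ over the $y_\lambda$ in this arc
tends to zero. The corresponding vectors $u_j(y_\lambda)$ are Riesz sequences with
uniform bounds. Along a subsequence, the sets $\{y_\lambda-z_j\}$ converge locally to a
separated set $Y$, and $\{e^{iy\xi}\}_{y\in Y}$ is a Riesz sequence in $L^2(S)$.

By \eqref{eq:k1}, the measures
$\rho_j=B\delta_{-z_j}+\sum_{\Lambda_j}\alpha_\lambda^2\delta_{y_\lambda-z_j}$ on $[-\pi j,\pi j)$ have bounded
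mass on unit intervals. For $g\in L^2(0,1)$ put
$g_j(y)=\sum_{l<j}e^{-iyl/j}\int_{l/j}^{(l+1)/j}g$. The large sieve inequality gives
$\int|g_j|^2d\rho_j\lesssim\|g\|^2$. For smooth $g$, summation by parts gives
$|g_j(y)|\le C_g/(1+|y|)$. By density, for every $g$,
\[
 \limsup_j\int|g_j|^2\,d\rho_j\le\sum_{y\in Y}\Bigl|\int_0^1g(\xi)e^{-iy\xi}\,d\xi\Bigr|^2 .
\]
For $g\in L^2(S)$, apply \eqref{eq:k2} to
$h=(j^{1/2}e^{iz_jl/j}\int_{l/j}^{(l+1)/j}g)_{l\in M_j}$. Since $g\mathbf 1_{S_j}\to g$, the left
side above is at least $A|S|\|g\|^2$. So the Riesz sequence is complete in $L^2(S)$,
contrary to the choice of $S$.
\end{proof}

\section{Conclusion}

A dynamical frame with positive spectrum has an intrinsic clock $\tau$, and its
step response vanishes once per unit of that clock. Sampling at these zeros is
stable with absolute constants, and for one generator it leaves no redundancy.
Under \eqref{eq:nogaps}, one sample per unit is also the threshold for arbitrary
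times separated in the clock. For several generators we have proved only the
sufficient conditions; their exact threshold is not determined here. In any
sector of positive aperture, a Riesz basis of time samples may fail to exist.

\end{document}
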